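# Idealistic equivalence relations that are not Borel reducible to orbit equivalence relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer negatively, in ZFC, the question whether every idealistic equivalence relation is Borel bireducible with an orbit equivalence relation. Our first example is analytic, has Borel classes, and is not even Borel reducible to an orbit equivalence relation. Our second example is classifiable by countable structures and has ideals given by a category quantifier, yet it is not Borel bireducible with an orbit equivalence relation. Both proofs use the method by which Köksal, Lichman and Solecki computed the Borel complexity of the Lusin derivative.

## 1. Introduction

An *orbit equivalence relation* is one induced by a Borel action of a Polish group on a standard Borel space. An analytic equivalence relation on $X$ is *idealistic* [Ke1, KL] if each class $C$ carries a ccc $\sigma$-ideal $I_C$, with $C\notin I_C$, such that $\{p: A_p\cap[p]\in I_{[p]}\}$ is Borel for every Borel $A\subseteq X^2$. Here ccc means that there is no uncountable disjoint family of Borel subsets of $C$ outside $I_C$. Our examples satisfy the parametrized form of the definability condition:

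**(P)** For every Polish $W$ and Borel $A\subseteq W\times X$, the set $\{(w,p):A_w\cap[p]\in I_{[p]}\}$ is Borel.

Kechris observed in 1992 that orbit equivalence relations are idealistic [Ke1]. The converse problem is folklore. Calderoni and Motto Ros state it as follows and call it fundamental and open.

**Question** [CM, Question 1.1]. Is every idealistic equivalence relation on a standard Borel space Borel bireducible with an orbit equivalence relation?

**Previous results.** The answer is positive for Borel idealistic relations that are classifiable by countable structures [CM, Corollary 1.6].

The known negative results concern comparisons finer than bireducibility. Assuming analytic determinacy, Becker found an idealistic relation $E_{\mathbb B}$ that is not an orbit equivalence relation. Under the same assumption, Calderoni and Motto Ros showed that it is not classwise Borel isomorphic to one [CM]. Köksal, Lichman and Solecki removed the determinacy assumption [KLS]. These theorems exclude only pairs of reductions that are mutually inverse on classes, and $E_{\mathbb B}$ is Borel reducible to an orbit equivalence relation.

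Analytic relations that lie neither above $E_1$ nor below an orbit equivalence relation were found by Cúth, Doucha and Kurka [CDK]. They left open whether their examples are idealistic.

**New results.** Let $\mathrm{Tr}$ be the space of trees on $\omega$. Let $\operatorname{rk}T$ be the rank of $T$, with $\operatorname{rk}T=\infty$ if $T$ is ill-founded. For $(x,T)\in2^\omega\times\mathrm{Tr}$ put
$$r(x,T)=\min\{\operatorname{rk}T,\ \omega_1^x+\omega\cdot2\},$$
where $\omega_1^x$ is the least ordinal not recursive in $x$. Define
$$(x,S)\mathrel E(y,T)\iff x=y\ \text{ and }\ r(x,S)=r(y,T).$$

**Theorem A.** *The relation $E$ is analytic, has Borel classes, and is idealistic with ideals satisfying (P). It is not Borel reducible to any orbit equivalence relation. Moreover, $E_0\not\le_BE$.*

One could hope to rescue a positive answer by requiring that the ideals come from Baire category in a Borel way, or that the relation already reduce to an orbit equivalence relation. Even both requirements together do not suffice.

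**Theorem B.** *There is an analytic equivalence relation $F$ with Borel classes on a Polish space $Y$ such that:*

1. *$F$ is classifiable by countable structures.*
2. *There are a Polish space $K$ and a Borel map $\varphi:Y\times K\to Y$ such that, for every $p$, we have $\varphi(p,q)\mathrel Fp$ for comeager many $q$, and the ideal*
$$\{A\subseteq[p]_F:\{q:\varphi(p,q)\in A\}\text{ is meager}\}$$
*depends only on $[p]_F$. In particular, $F$ is idealistic and satisfies (P).*
3. *$F$ is not Borel bireducible with any orbit equivalence relation.*

Each theorem answers the Question, including the variant for relations with Borel classes mentioned in [CM]. Neither relation is Borel, and we do not settle the variant for Borel relations.

**Method.** The idea of [KLS] is to compute the complexity of classes by explicit Wadge reductions into trees, and to compare the result with bounds that orbits must obey. We use it in that way and also for the opposite purpose, to prove that ideals are definable.

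The reductions show that a fixed Borel set cannot distinguish generic trees of two large ranks (Lemma 2.4). As in Becker's construction [CM, Proposition 2.4], we obtain ideals by selecting an orbit inside each class. Lemma 2.4 allows this selection to be non-Borel, which is what makes Theorem A possible.

## 2. Trees

### Notation and standard facts

Trees are nonempty, and we identify $\mathrm{Tr}$ recursively with a closed subset of $2^\omega$. For $s\in T$ let $T_s=\{t:s^\frown t\in T\}$. We regard $\infty$ as larger than every ordinal.

Write $S\preceq T$ if some map $S\to T$ preserves strict extension. This relation is $\Sigma^1_1$, and it holds exactly when $\operatorname{rk}S\le\operatorname{rk}T$.

The *Lusin height* of $T$ is
$$|T|=\sup\{\operatorname{rk}T_s+1:\ \emptyset\ne s\in T,\ T_s\text{ well-founded}\}.$$
It is the stage at which the Lusin derivative of $T$ stabilizes [KLS, Proposition 2.4]. The ordinal values of $\operatorname{rk}T_s$ for $s\neq\emptyset$ are exactly the ordinals below $|T|$. If $T$ is well-founded, then $|T|=\operatorname{rk}T$.

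Products such as $\omega\alpha$ and $2\alpha$ are ordinal products. We use the following standard facts; see [Ke2] for the first two and [Sac] for the others.

- **(S1)** If $W,P$ are Polish and $B\subseteq W\times P$ is $\mathbf\Sigma^0_\xi$, then $\{w:B_w\text{ is nonmeager}\}$ is $\mathbf\Sigma^0_\xi$. The dual statement holds for $\mathbf\Pi^0_\xi$ and "comeager".
- **(S2)** The preimage of a $\mathbf\Sigma^0_\eta$ set under a $\mathbf\Sigma^0_\xi$-measurable map is $\mathbf\Sigma^0_{\xi+\eta}$.
- **(S3)** Well-founded $\Delta^1_1(a)$ trees have rank below $\omega_1^a$, and every ordinal below $\omega_1^a$ is the rank of an $a$-recursive tree. If $b\in\Delta^1_1(a)$, then $\omega_1^b\le\omega_1^a$. The ordinal $\lambda=\omega_1^a$ exceeds $\omega$ and is closed under addition and multiplication, so $\omega\lambda=2\lambda=\lambda$.
- **(S4)** For every $a$, we have $\omega_1^{a\oplus c}=\omega_1^a$ for comeager many $c\in\omega^\omega$.
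- **(S5)** Every member of a countable $\Delta^1_1(a)$ set of reals is $\Delta^1_1(a)$.
- **(S6)** There is a recursive map $a\mapsto H^a\in\mathrm{Tr}$ such that $H^a$ is ill-founded and has no $\Delta^1_1(a)$ branch.

### Complexity estimates

The next lemma is the part of [KLS, Lemmas 2.8, 2.9 and 2.12] that we need. We recall the proof.

**Lemma 2.1.** *Let $\alpha<\omega_1$ and $k<\omega$.*

(a) *If $\alpha>0$, then $\{T:\operatorname{rk}T\ge\omega\alpha\}$ is $\mathbf\Pi^0_{2\alpha}$.*

(b) *The set $\{T:|T|\le\omega\alpha+k\}$ is $\mathbf\Pi^0_{2\alpha+2}$.*

(c) *If $\alpha>0$ and $C\subseteq2^\omega$ is $\mathbf\Pi^0_{2\alpha}$, there is a continuous $S:2^\omega\to\mathrm{Tr}$ such that $S(c)$ is ill-founded for $c\in C$ and $\operatorname{rk}S(c)<\omega\alpha$ for $c\notin C$.*

*Proof.* We have $\operatorname{rk}T\ge\omega\alpha+k$ iff some $s\in T$ of length $k$ satisfies $\operatorname{rk}T_s\ge\omega\alpha$. At limit ranks we take intersections. By induction, this proves (a) and shows that the condition $\operatorname{rk}T\ge\omega\alpha+k$ is $\mathbf\Sigma^0_{2\alpha+1}$. Part (b) follows, since $|T|\le\gamma$ iff no nonempty $s\in T$ has $\operatorname{rk}T_s=\gamma$.

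For (c), use two continuous operations. The sum $\bigoplus_nT_n$ places $T_n$ above the node $(n)$. It is ill-founded iff some $T_n$ is, and otherwise has rank $\sup_n(\operatorname{rk}T_n+1)$. The product $\bigotimes_nT_n$ has at level $m$ the tuples $(t_n)_{n<m}$ with $t_n\in T_n$ of length $m-n$, ordered by coordinatewise extension. It is ill-founded iff every $T_n$ is. Its rank is at most $\operatorname{rk}T_n+n$ whenever $T_n$ is well-founded.

For a clopen set $B$, let $S_B(c)$ be a single infinite branch if $c\in B$, and $\{\emptyset\}$ otherwise. A $\mathbf\Pi^0_{2(\alpha+1)}$ set has the form $\bigcap_i\bigcup_jB_{ij}$ with $B_{ij}\in\mathbf\Pi^0_{2\alpha}$, or with $B_{ij}$ clopen if $\alpha=0$. Then $\bigotimes_i\bigoplus_jS_{B_{ij}}$ works. For limit $\alpha$, write $C=\bigcap_nB_n$ with $B_n\in\mathbf\Pi^0_{2\alpha_n}$ and $0<\alpha_n<\alpha$, and use $\bigotimes_nS_{B_n}$. ∎

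Call $T$ *uniform* if $|T_s|=|T|$ whenever $T_s$ is ill-founded. Well-founded trees are uniform. The following is a tree version of Harrison's analysis of pseudo-well-orderings [Ha].

**Lemma 2.2.** *The tree $H^a$ is uniform and $|H^a|=\omega_1^a$.*

*Proof.* Let $T=(H^a)_s$ be ill-founded. By (S3), $|T|\le\omega_1^a$. Suppose the inequality is strict, and choose an $a$-recursive tree $P$ of rank $|T|$. Then $T_t$ is well-founded iff $T_t\preceq P$. So the set of $t\in T$ with $T_t$ ill-founded is both $\Sigma^1_1(a)$ and $\Pi^1_1(a)$. The leftmost branch of $T$ is then $\Delta^1_1(a)$, contrary to (S6). ∎

In particular, $\{a:\omega_1^a=\gamma\}$ is Borel for each $\gamma<\omega_1$.

### Generic trees

Let $\mathbb G$ be the Polish group of automorphisms of the rooted tree $\omega^{<\omega}$. It acts continuously on $\mathrm{Tr}$. An element of $\mathbb G$ is specified by a permutation of $\omega$ at each node. Hence $\mathbb G$ is recursively homeomorphic to $\omega^\omega$, and (S4) applies to it.

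For $T\in\mathrm{Tr}$, let $T^*$ consist of the empty sequence and all sequences
$$((s_1,n_1),\dots,(s_k,n_k)),\qquad\emptyset\ne s_1\subsetneq\dots\subsetneq s_k\in T,\quad n_i\in\omega.$$
We view $T^*$ as a tree on $\omega$ through a recursive bijection $\omega^{<\omega}\times\omega\to\omega$. The map $T\mapsto T^*$ is recursive.

**Lemma 2.3.** *Let $S,T$ be uniform. Then $\operatorname{rk}T^*=\operatorname{rk}T$ and $|T^*|=|T|$. If $|S|=|T|$, and $S,T$ are both well-founded or both ill-founded, then $S^*$ and $T^*$ lie in the same $\mathbb G$-orbit.*

*Proof.* Label the displayed node by $\operatorname{rk}T_{s_k}$, and label the root by $\operatorname{rk}T$. A node with ordinal label $\gamma$ has infinitely many children with each label below $\gamma$, and no other children. By uniformity, a node labelled $\infty$ has infinitely many children with each label in $\{\gamma:\gamma<|T|\}\cup\{\infty\}$, and no others. So each label is the rank of its node in $T^*$, which gives the first assertion.

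Each node of $T^*$ also has infinitely many immediate successors outside $T^*$. We can therefore build, level by level, an element of $\mathbb G$ that carries $S^*$ onto $T^*$ and preserves labels. ∎

Let $T^\sharp$ be a single infinite branch with a copy of $T$ glued by its root at each node of the branch. This operation is continuous. If $T$ is well-founded, then $T^\sharp$ is uniform and ill-founded, and $|T^\sharp|=\operatorname{rk}T$.

For each $\alpha<\omega_1$ fix a tree $P_\alpha$ of rank $\alpha$, and put
$$O_\alpha=\mathbb G\cdot P_\alpha^*,\qquad O_\alpha^\sharp=\mathbb G\cdot(P_\alpha^\sharp)^*.$$
Trees in $O_\alpha$ have rank $\alpha$, and trees in $O^\sharp_\alpha$ have Lusin height $\alpha$. By Lemmas 2.2 and 2.3,
$$(H^a)^*\in O^\sharp_{\omega_1^a}.\tag{1}$$

For an orbit $O=\mathbb G\cdot T$, call $B\subseteq\mathrm{Tr}$ *$O$-null* if $\{g:g\cdot T\in B\}$ is meager. This does not depend on the choice of $T\in O$.

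The next lemma plays the role of Steel's retagging lemma [St].

**Lemma 2.4.** *Let $B\subseteq\mathrm{Tr}$ be $\mathbf\Sigma^0_\xi$, and let $\omega(\xi+1)\le\alpha<\beta<\omega_1$. Then $B$ is $O_\alpha$-null iff it is $O_\beta$-null. Likewise, $B$ is $O^\sharp_\alpha$-null iff it is $O^\sharp_\beta$-null.*

*Proof.* By (S1), the set
$$D=\{T:\{g:g\cdot T^*\in B\}\text{ is nonmeager}\}$$
is $\mathbf\Sigma^0_\xi$. By Lemma 2.3, a tree of rank $\gamma<\omega_1$ belongs to $D$ iff $B$ is not $O_\gamma$-null.

Choose a $\mathbf\Pi^0_{2(\xi+1)}$ set $C\subseteq2^\omega$ that is neither $\mathbf\Sigma^0_\xi$ nor $\mathbf\Pi^0_\xi$. Let $S$ be given by Lemma 2.1(c), and put
$$\Phi(c)=P_\alpha\vee(S(c)\times P_\beta).$$
Here $\times$ is the levelwise product, whose rank is the minimum of the two ranks. The operation $\vee$ glues two trees at their roots, giving the maximum of the ranks.

The map $\Phi$ is continuous. The rank of $\Phi(c)$ is $\beta$ for $c\in C$ and $\alpha$ for $c\notin C$. If the first assertion failed, the $\mathbf\Sigma^0_\xi$ set $\Phi^{-1}(D)$ would be $C$ or its complement, a contradiction.

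For the second assertion, replace $T^*$ by $(T^\sharp)^*$ in the definition of $D$. ∎

## 3. Proof of Theorem A

Write $X=2^\omega\times\mathrm{Tr}$ and $\kappa(x)=\omega_1^x+\omega\cdot2$.

### The relation is analytic and has Borel classes

By Lemma 2.2,
$$\operatorname{rk}T\ge\omega_1^x\iff\forall t\in H^x\ \big((H^x)_t\text{ is ill-founded or }(H^x)_t\preceq T\big).$$
This condition is analytic in $(x,T)$.

Let $D(x,T)=\{s\in T:\operatorname{rk}T_s\ge\omega_1^x\}$. If this set is nonempty, it is a tree, and it is ill-founded exactly when $T$ is. In the well-founded case, induction on rank gives $\operatorname{rk}T=\omega_1^x+\operatorname{rk}D(x,T)$.

Thus $\operatorname{rk}T\ge\kappa(x)$ iff some map from $P_{\omega\cdot2}$ into $D(x,T)$ preserves strict extension. This condition is analytic too. Finally, $(x,S)\mathrel E(y,T)$ holds iff $x=y$ and
$$S\preceq T\preceq S\quad\text{or}\quad\operatorname{rk}S,\operatorname{rk}T\ge\kappa(x).$$
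So $E$ is analytic.

For each $\gamma<\omega_1$, the set
$$\{(x,T):r(x,T)=\gamma\}=\{\operatorname{rk}T=\gamma\le\kappa(x)\}\cup\{\kappa(x)=\gamma\le\operatorname{rk}T\}\tag{2}$$
is Borel. Hence every $E$-class is Borel.

### The relation is idealistic

Each class has the form $C=\{(x,T):r(x,T)=\alpha\}$ for a fixed $x$ and some $\alpha\le\kappa(x)$. It contains $\{x\}\times O_\alpha$. For $A\subseteq C$, declare
$$A\in I_C\iff\{T:(x,T)\in A\}\text{ is }O_\alpha\text{-null}.$$
This is a $\sigma$-ideal, and $C\notin I_C$. It is ccc, because disjoint Borel sets outside $I_C$ pull back to disjoint nonmeager Borel subsets of $\mathbb G$.

To verify (P), let $A\subseteq W\times X$ be $\mathbf\Sigma^0_\xi$ and put $\theta=\omega(\xi+1)$. Every section $A_{w,x}\subseteq\mathrm{Tr}$ is $\mathbf\Sigma^0_\xi$. By (S1), each set
$$N_\alpha=\{(w,x):A_{w,x}\text{ is }O_\alpha\text{-null}\}$$
is Borel. By Lemma 2.4, $N_\alpha=N_\theta$ for all countable $\alpha\ge\theta$.

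For $p=(x,T)$, the statement $A_w\cap[p]\in I_{[p]}$ says that $(w,x)\in N_{r(p)}$. It is therefore equivalent to
$$\exists\alpha<\theta\,\big(r(p)=\alpha\text{ and }(w,x)\in N_\alpha\big)\quad\text{or}\quad\big(r(p)\ge\theta\text{ and }(w,x)\in N_\theta\big).$$
Since $\theta$ is countable, (2) shows that this condition is Borel.

### The relation does not reduce to an orbit equivalence relation

We use Sami's bound on the complexity of orbits [Sam], and include a proof of the form we need.

**Lemma 3.1.** *Suppose that an equivalence relation on $X$ is Borel reducible to an orbit equivalence relation. Then there is $a\in2^\omega$ such that the class of every $a$-recursive point is $\mathbf\Pi^0_{\lambda+2}$, where $\lambda=\omega_1^a$.*

*Proof.* Let $f:X\to Z$ be a Borel reduction to a Borel action of a Polish group $G$. After adding fixed points if necessary, we may identify $Z$ with $2^\omega$ as a Borel space.

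The orbit relation is analytic. So there is a continuous map $(z,w)\mapsto Q(z,w)\in\mathrm{Tr}$ such that $w\in G\cdot z$ iff $Q(z,w)$ is ill-founded. Fix a continuous open surjection $\pi:\omega^\omega\to G$. Fix $\xi<\omega_1$ such that $(p,g)\mapsto g\cdot f(p)$ is $\mathbf\Sigma^0_\xi$-measurable.

Choose $a$ so that $\xi<\lambda=\omega_1^a$ and the maps $f$, $Q$ and $(c,z)\mapsto\pi(c)\cdot z$ are $\Delta^1_1(a)$. Let $p_0\in X$ be recursive in $a$. Then $z=f(p_0)$ is $\Delta^1_1(a)$. Put
$$B=\{w\in2^\omega:\ \omega_1^{a\oplus w}\le\lambda\ \text{ and }\ \operatorname{rk}Q(z,w)\ge\lambda\}.$$
This set has three properties.

First, $B$ is $\mathbf\Pi^0_{\lambda+2}$. This follows from Lemma 2.1(a) and (b), since $\omega_1^{a\oplus w}=|H^{a\oplus w}|$ and $\omega\lambda=2\lambda=\lambda$.

Second, $B\subseteq G\cdot z$. If $w\notin G\cdot z$, then $Q(z,w)$ is a well-founded $\Delta^1_1(a\oplus w)$ tree. Its rank is below $\omega_1^{a\oplus w}$, so $w\notin B$.

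Third, $g\cdot z\in B$ for comeager many $g$. Indeed, $\pi(c)\cdot z$ is $\Delta^1_1(a\oplus c)$, so by (S3) and (S4) it belongs to $B$ for comeager many $c$. A Borel set whose preimage under $\pi$ is comeager is itself comeager.

Consequently,
$$p\in[p_0]\iff g\cdot f(p)\in B\text{ for comeager many }g\in G.$$
Since $\xi+\lambda=\lambda$, facts (S1) and (S2) show that this condition is $\mathbf\Pi^0_{\lambda+2}$. ∎

Suppose that $E$ were Borel reducible to an orbit equivalence relation, and take $a,\lambda$ from Lemma 3.1. The class of the $a$-recursive point $(a,\omega^{<\omega})$ is
$$\{a\}\times\{T:\operatorname{rk}T\ge\lambda+\omega\cdot2\}.$$
We have $\lambda+\omega\cdot2=\omega(\lambda+2)$ and $2(\lambda+2)=\lambda+4$. By Lemma 2.1(c), every $\mathbf\Pi^0_{\lambda+4}$ subset of $2^\omega$ is a continuous preimage of this class. So the class is not $\mathbf\Pi^0_{\lambda+2}$, a contradiction.

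Finally, the first coordinate of a Borel reduction of $E_0$ to $E$ would be constant on a comeager set. Only countably many $E$-classes have a given first coordinate, whereas a comeager set meets uncountably many $E_0$-classes. So $E_0\not\le_BE$. This proves Theorem A. ∎

**Corollary 3.2.** *The Borel orbit equivalence relations with uncountably many classes, ordered by $\le_B$, embed into the idealistic analytic relations with Borel classes that reduce to no orbit equivalence relation. In particular, there are continuum many pairwise incomparable relations of the latter kind.*

*Proof.* Use the disjoint sum $R\mapsto E\oplus R$. Such a sum is idealistic and has Borel classes. By Theorem A it reduces to no orbit equivalence relation. Since $E_0\not\le_BE$, [CM, Theorem 3.2] gives $R_1\le_BR_2\iff E\oplus R_1\le_BE\oplus R_2$. That theorem uses no determinacy. The last assertion follows because there are continuum many incomparable countable Borel equivalence relations [AK]. ∎

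## 4. Proof of Theorem B

The building block is the relation $\omega_1^y=\omega_1^{y'}$. Marker showed that it is not induced by a continuous action of a Polish group, and Becker extended this to Borel actions. Montalbán showed that it is classifiable by countable structures. See [Ch] for these results. Chan proved there that, in $L$ and its set generic extensions, the isomorphism relation of a counterexample to Vaught's conjecture cannot be Borel reduced to it.

To work in ZFC, we must control the real parameter of a hypothetical reduction. We do this by attaching all relativizations of the relation to a rigid family of countable Borel equivalence relations.

### Three lemmas

**Lemma 4.1.** *Fix a real $a$, and put $\lambda(y)=\omega_1^{a\oplus y}$ for $y\in2^\omega$.*

(a) *If $\alpha$ is in the range of $\lambda$, then $\{T\in\mathrm{Tr}:\lambda(T)\ne\alpha\}$ is $O^\sharp_\alpha$-null.*

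(b) *A $\mathbf\Sigma^0_\xi$ union of fibers of $\lambda$ either contains $\{y:\lambda(y)>\xi\}$ or is disjoint from it.*

(c) *If $j$ is a Borel map from an uncountable standard Borel space to $2^\omega$, then $\lambda\circ j$ is constant on an uncountable set.*

*Proof.* (a) Let $\lambda(y)=\alpha$ and $T=(H^{a\oplus y})^*$. By (1), $T\in O^\sharp_\alpha$. Every $g\cdot T$ has Lusin height $\alpha$, so $\lambda(g\cdot T)\ge\alpha$ by (S3). The tree $g\cdot T$ is recursive in $a\oplus y\oplus g$. So (S4) gives $\lambda(g\cdot T)\le\alpha$ for comeager many $g$.

(b) Let $B$ be such a set, and let $\alpha>\xi$ be in the range of $\lambda$. Then $\alpha>\omega(\xi+1)$ by (S3). By (a), $B$ contains $\lambda^{-1}(\alpha)$ iff $B\cap\mathrm{Tr}$ is not $O^\sharp_\alpha$-null. By Lemma 2.4, this does not depend on $\alpha$.

(c) We may assume that the domain is $\omega^\omega$ and that $j$ is $\Delta^1_1(b)$. By (S4), $\lambda(j(c))\le\omega_1^{a\oplus b}$ on a comeager set. On that set $\lambda\circ j$ takes only countably many values. ∎

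The next lemma is a version of [BK, Corollary 5.1.10], which is the obstruction used in [KLS].

**Lemma 4.2.** *Let a Polish group act continuously on a Polish space. Let $W$ be a nonempty invariant $\mathbf\Sigma^0_\eta$ set containing no uncountable Borel set of pairwise inequivalent points. Then $W$ contains a $\mathbf\Pi^0_{\eta+1}$ orbit.*

*Proof.* By Hjorth's theorem [Hj], there is a finer Polish topology, consisting of $\mathbf\Sigma^0_\eta$ sets, in which $W$ is open and the action is still continuous. Work in this topology.

Fix $z\in W$, and let $V$ be the set of points with the same orbit closure as $z$. Then $V$ is an invariant $G_\delta$ subset of $W$. If every orbit in $V$ were meager in $V$, the Kuratowski–Ulam and Mycielski theorems would give a Cantor set of pairwise inequivalent points. So some orbit is nonmeager in $V$, and it is $G_\delta$ by Effros's theorem. In the original topology it is $\mathbf\Pi^0_{\eta+1}$. ∎

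We also use the following theorem of Adams and Kechris [AK, Section 4]. There are countable Borel equivalence relations $R_x$ on $2^\omega$, for $x\in2^\omega$, and nonatomic $R_x$-ergodic Borel probability measures $\mu_x$, such that:

- the set $\{(x,v,v'):v\mathrel{R_x}v'\}$ is Borel;
- if $x\ne x'$, every Borel homomorphism from $R_x$ to $R_{x'}$ maps a $\mu_x$-conull set into a single class.

Let $U=2^\omega\times2^\omega$ and $\iota(x,v)=x$. Define a countable Borel equivalence relation $R$ on $U$ by
$$(x,v)\mathrel R(x',v')\iff x=x'\text{ and }v\mathrel{R_x}v'.$$

**Lemma 4.3.** *Let $h$ be a countable-to-one Borel homomorphism from $R$ to $R$. For every $x$ there is $u\in U$ with $\iota(u)=\iota(h(u))=x$.*

*Proof.* By ergodicity, $v\mapsto\iota(h(x,v))$ has a constant value $x'$ on an invariant $\mu_x$-conull Borel set. The second coordinate of $h(x,\cdot)$, extended by a constant off this set, is a Borel homomorphism from $R_x$ to $R_{x'}$.

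If $x'\ne x$, then $h(x,\cdot)$ has countable range on a conull set. That set is countable because $h$ is countable-to-one. This is impossible, since $\mu_x$ is nonatomic. ∎

### The example

Fix a real $e$ such that $R$ is $\Delta^1_1(e)$. For $u\in U$ put
$$\lambda_u(y)=\omega_1^{e\oplus u\oplus y}.$$
If $u\mathrel Ru'$, then $e\oplus u$ and $e\oplus u'$ are $\Delta^1_1$ in each other by (S5), so $\lambda_u=\lambda_{u'}$. On $Y=U\times2^\omega$ define
$$(u,y)\mathrel F(u',y')\iff u\mathrel Ru'\ \text{ and }\ \lambda_u(y)=\lambda_{u'}(y').$$

By the Feldman–Moore theorem, $R$ is induced by a Borel action of a countable group $\Gamma$. The group $K=\Gamma\times\mathbb G$ acts coordinatewise on $U\times\mathrm{Tr}\subseteq Y$. By (1), the map
$$\tau(u,y)=\big(u,(H^{e\oplus u\oplus y})^*\big)$$
is a Borel reduction of $F$ to the orbit relation of this action. So $F$ is analytic and has Borel classes. Since $K$ is isomorphic to a closed subgroup of $S_\infty$, the relation $F$ is classifiable by countable structures [BK, Section 2].

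Put $\varphi(p,q)=q\cdot\tau(p)$. By Lemma 4.1(a), $\varphi(p,q)\mathrel Fp$ for comeager many $q\in K$. The associated ideal depends only on the orbit of $\tau(p)$, hence only on $[p]_F$. It is proper and ccc, and (P) follows from (S1). This proves assertions 1 and 2.

### Failure of bireducibility

Suppose that $F$ is Borel bireducible with an orbit equivalence relation on a space $Z$. By [BK, Theorem 5.2.1], we may assume that $Z$ is Polish and the action is continuous. Let
$$f:Y\to Z,\qquad d=(d_1,d_2):Z\to Y$$
be the reductions. Then $k=(k_1,k_2)=d\circ f$ is a Borel reduction of $F$ to itself.

**Step 1: $k$ induces a countable-to-one homomorphism of $R$.** Choose $\xi<\omega_1$ such that $\{(u,u',y):k_1(u,y)\mathrel Ru'\}$ is $\mathbf\Sigma^0_\xi$. Choose $y_0$ with $\omega_1^{y_0}>\xi$, and put $h(u)=k_1(u,y_0)$. Then $h$ is a Borel homomorphism from $R$ to $R$.

For each $u$, the set $\{y:k_1(u,y)\mathrel Rh(u)\}$ is a $\mathbf\Sigma^0_\xi$ union of fibers of $\lambda_u$, and it contains $y_0$. By Lemma 4.1(b),
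$$k_1(u,y)\mathrel Rh(u)\quad\text{whenever }\lambda_u(y)>\xi.\tag{3}$$

Suppose that some fiber $h^{-1}(u')$ were uncountable. By Lemma 4.1(c), $\lambda_{u'}(k_2(u,y_0))$ would be constant for $u$ in an uncountable subset of it. The corresponding points $k(u,y_0)$ would be $F$-equivalent. So these uncountably many $u$ would be $R$-equivalent, which is impossible. Hence $h$ is countable-to-one.

**Step 2: absorbing the parameter.** Choose $x$ such that $k$ and $h$ are $\Delta^1_1(x)$. By Lemma 4.3, fix $u$ such that $u$ and $u'=h(u)$ both have first coordinate $x$.

Then $u'\in\Delta^1_1(u)$. Also $u\in\Delta^1_1(u')$ by (S5), since $h^{-1}(u')$ is a countable $\Delta^1_1(u')$ set. Therefore $\lambda_u=\lambda_{u'}$. Write $\lambda$ for this function and $\Lambda$ for its range, which is unbounded in $\omega_1$.

**Step 3: $k$ preserves all large values of $\lambda$.** For $\alpha\in\Lambda$ with $\alpha>\xi$, define
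$$\sigma(\alpha)=\lambda(k_2(u,y)),\quad\text{where }\lambda(y)=\alpha.$$
By (3), we have $k(u,y)\mathrel F(u',k_2(u,y))$ for such $y$. Since $k$ is a reduction, $\sigma$ is a well-defined injection into $\Lambda$. Since $u$ computes $x$, the real $k_2(u,y)$ is $\Delta^1_1(u\oplus y)$. Thus $\sigma(\alpha)\le\alpha$.

Suppose that $\sigma(\alpha)<\alpha$. By injectivity, the sequence $\alpha,\sigma(\alpha),\sigma^2(\alpha),\dots$ decreases strictly for as long as it is defined. So $\sigma^n(\alpha)\le\xi$ for some $n$. Each $\sigma^n$ is injective, so there are only countably many such $\alpha$.

We can therefore fix a countable $\gamma\ge\xi$ such that $f$ and $d$ are $\mathbf\Sigma^0_\gamma$-measurable and $\sigma(\alpha)=\alpha$ for all $\alpha\in\Lambda$ above $\gamma$. This gives
$$d(f(u,y))\mathrel F(u',y)\quad\text{whenever }\lambda(y)>\gamma.\tag{4}$$

**Step 4: an orbit that is too simple.** Let $\nu$ be the least element of $\Lambda$ above $\gamma$. Call a set *low* if it is $\mathbf\Sigma^0_\eta$ for some $\eta<\nu$. By (S2) and (S3), preimages of low sets under $f$ and $d$ are low.

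The set $\{y:\lambda(y)>\gamma\}$ is low by Lemmas 2.1(b) and 2.2, and $[u']_R$ is countable. Hence
$$W=d^{-1}\big([u']_R\times\{y:\lambda(y)>\gamma\}\big)$$
is low. It is invariant, and it is nonempty by (4).

Two points of $W$ lie in the same orbit exactly when $\lambda\circ d_2$ takes the same value at them. By Lemma 4.1(c), $W$ contains no uncountable Borel set of pairwise inequivalent points. By Lemma 4.2, it contains a low orbit $O$.

Let $\alpha$ be the value of $\lambda\circ d_2$ on $O$. Then $\alpha\in\Lambda$ and $\alpha\ge\nu$. By (4), $f(u,y)\in O$ whenever $\lambda(y)=\alpha$. Since $f$ is a reduction, it follows that
$$\lambda^{-1}(\alpha)=\{y:f(u,y)\in O\}.$$
So this single fiber is $\mathbf\Sigma^0_\eta$ for some $\eta<\nu\le\alpha$. By Lemma 4.1(b), it contains every $y$ with $\lambda(y)>\eta$. This contradicts the unboundedness of $\Lambda$, and Theorem B is proved. ∎
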